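\documentclass{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\newcommand{\C}{{\mathscr{C}}}
\newcommand{\PP}{{\mathscr{P}}}
\newcommand{\QQ}{{\mathscr{Q}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
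\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FI}{{\mathrm{FI}}}
\newcommand{\VI}{{\mathrm{VI}}}
\newcommand{\VIC}{{\mathrm{VIC}}}
\newcommand{\SI}{{\mathrm{SI}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Bounding regularity of $\VIC$- and $\SI$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a finite ring, and let $\VI(R)$, $\VIC(R)$ and, for commutative $R$, $\SI(R)$ be the analogues of $\FI$ for the groups $\GL_n(R)$ and $\Sp_{2n}(R)$. We show that the regularity of a module over any of these categories, or over a finite product of them, is at most an explicit function of its generation and relation degrees. The coefficient ring is arbitrary and the module need not be finitely generated. No such bound exists for $R=\CC$.
\end{abstract}

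\maketitle

Let $R$ be a nonzero finite ring. We write $\VI(R)$ for the category of finitely generated free $R$-modules and split injections. The category $\VIC(R)$ has the same objects, and a morphism is a split injection together with a complement of its image. For commutative $R$, let $\SI(R)$ be the category of the symplectic modules $R^{2n}$ and form-preserving maps. These categories, studied by Putman and Sam \cite{ps}, are to $\GL_n(R)$ and $\Sp_{2n}(R)$ what the category $\FI$ of finite sets and injections is to the symmetric groups.

Church and Ellenberg \cite{ce} showed that the generation degree $d$ and the relation degree $r$ of an $\FI$-module bound its regularity, over any coefficient ring. Gan and Ta \cite{gt} extended this to $\FI^m$. For the linear categories, the bounds of this kind in the literature require $R$ to be a field whose characteristic is invertible in the coefficients. In that setting, Nagpal \cite{nagpal} proved that finitely generated $\VI$-modules have finite regularity, Gan and Li \cite{gl} bounded it, and Gan and Ta \cite{gt2} treated $\VI^m$. The categories which act on the homology of congruence subgroups are $\VIC$ and $\SI$, and less is known about them. For a finite field $R$ and a coefficient field of characteristic zero, Miller and Wilson \cite{mw} bounded the degree of the $i$-th syzygies by about $3^{i-1}\max\{d,r\}$. Finite regularity asks for a bound of the form $i+\text{constant}$.

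We prove that $d$ and $r$ bound the regularity for all three categories, for every finite ring $R$ and every coefficient ring, with no finite generation hypothesis. In particular, the theorem applies to integer coefficients and to the defining characteristic. It also covers the orthogonal and unitary analogues, and products of all these categories.

The proof is an induction on an integer $s$ which measures the size of a module. It does not use noetherianity, and it rests on two ingredients:
\begin{itemize}
\item We bound the regularity of polynomial modules over a category $\C_s$ whose objects carry an equivalence relation with $s$ classes.
\item Using difference operators, we map each module to one induced from a polynomial $\C_s$-module, so that both the kernel and the cokernel are smaller.
\end{itemize}

Several ideas come from earlier work. Our treatment of kernels and cokernels follows Church \cite{church} and Gan and Ta \cite{gt}. Lemma \ref{lem:connectivity} is a version for finite rings of theorems of Charney \cite{charney} and of van der Kallen and Looijenga \cite{kl}. Miller, Patzt and Petersen \cite{mpp} bounded the syzygies of polynomial modules, and Lemma \ref{lem:comparison} is in the spirit of their arguments. Building functors from polynomial functors on a category of pairs is the theme of Djament's work \cite{djament} on the Krull filtration. Our operators resemble those of Tosteson \cite{tosteson} for $\mathrm{FS}^{\mathrm{op}}$-modules, and we use products of differences much as Nagpal and Snowden \cite{ns} use discriminants.

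Section \ref{sec:main} contains the statements. Section \ref{sec:posets} proves vanishing results for the homology of posets of summands. Sections \ref{sec:poly} and \ref{sec:operators} supply the two ingredients above, and Section \ref{sec:proof} completes the proofs.

\section{Main result} \label{sec:main}

\subsection{}
Let $k$ be a commutative ring and $\N=\{0,1,2,\ldots\}$. A \emph{ranked category} is an essentially small category $\C$ with a function $\rk$ from objects to $\N$, such that every morphism is a monomorphism, isomorphisms preserve the rank, and all other morphisms raise it. A finite product of ranked categories is ranked by the sum of the ranks.

A \emph{$\C$-module} $V$ is a functor $X\mapsto V_X$, $f\mapsto f_*$, from $\C$ to $k$-modules. Its \emph{degree} $\deg V$ is the supremum of the ranks of the objects $X$ with $V_X\neq 0$, and is $-1$ if $V=0$. Let $\HH_0(V)_X$ be the quotient of $V_X$ by the images of all non-invertible morphisms to $X$, and let $\HH_i$ be the left derived functors of $\HH_0$. As in \cite{gt}, put
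\[ t_i(V)=\deg \HH_i(V), \qquad \reg(V)=\sup\{t_i(V)-i \mid i\ge 0\}. \]

Write $M(W)$ for the projective module $X\mapsto k[\C(W,X)]$. Direct sums of such modules are called \emph{free}. A module $V$ is \emph{generated in degree $\le d$} if $t_0(V)\le d$. It is \emph{generated in degree $\le d$ and related in degree $\le r$} if it is the cokernel of a map $P_1\to P_0$ of free modules with $t_0(P_0)\le d$ and $t_0(P_1)\le r$. When $d=r$, we say that $V$ is \emph{presented in degree $\le r$}; this is equivalent to $t_0(V), t_1(V)\le r$.

For an exact sequence $0\to V'\to V\to \widehat V\to V''\to 0$, the long exact sequences in homology give
\begin{align}
t_1(V'') &\le \max\{t_0(V),\ t_1(\widehat V)\}, \label{eq:coker}\\
t_i(V') &\le \max\{t_i(V),\ t_{i+1}(\widehat V),\ t_{i+2}(V'')\}, \label{eq:ker}\\
t_i(V) &\le \max\{t_i(V'),\ t_i(\widehat V),\ t_{i+1}(V'')\}. \label{eq:middle}
\end{align}

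\subsection{} \label{subsec:classical}
Let $S$ be a ring with an anti-involution, and $E$ a finitely generated free right $S$-module with a nonsingular hermitian or skew-hermitian form $\langle\ ,\ \rangle$. Let $\C(E)$ be the category whose objects of rank $n$ are the modules with form isometric to the orthogonal sum $E^n$, and whose morphisms are the form-preserving $S$-linear maps. We call $\C(E)$ a \emph{classical category} in the following cases.
\begin{enumerate}[(a)]
\item $S=R\times R^{\mathrm{op}}$ for a nonzero finite ring $R$, the anti-involution exchanges the factors, and $E=S$ with $\langle x,y\rangle=\bar xy$. Then $E^n$ is the sum of $R^n$ and its dual, with the evaluation pairing, and $\C(E)$ is equivalent to $\VIC(R)$.
\item $S=R$ is a nonzero finite commutative ring with the trivial involution, and $E=R^2$ with the standard alternating form. Then $\C(E)$ is equivalent to $\SI(R)$.
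\item $S$ is a finite field and $E$ is a hyperbolic plane, either hermitian for a nontrivial involution or symmetric in odd characteristic. The automorphism groups are unitary groups or split orthogonal groups.
\end{enumerate}
Put $q=|\Hom_S(E,E)|$. Thus $q=|R|^2$ in case (a), and $q=|S|^4$ in cases (b) and (c). For $\VI(R)$ we put $q=|R|^2$.

\subsection{}
Our bound is given by a recursion which depends only on $q$.

\begin{definition} \label{def:rho}
For integers $r,s\ge 1$, let $\psi(r)=64^{q^r}$ and define $\rho_s(r)$ by
\[ \rho_1(r)=r, \qquad \rho_{s+1}(r)=\rho_s\bigl(\rho_s(\psi(r))+3\bigr). \]
\end{definition}

Note that $\rho_s(r)\ge r$ for all $s$ and $r$.

\begin{theorem} \label{main}
Let $\C$ be a classical category, or $\VI(R)$ for a nonzero finite ring $R$. Let $d,r\in\N$, and let $V$ be a $\C$-module over any commutative ring $k$ which is generated in degree $\le d$ and related in degree $\le r$. Then
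\[ \reg(V)\le \rho_{q^d+1}\bigl(\max\{d+1,r\}\bigr). \]
\end{theorem}

This function grows very quickly and is presumably far from the best possible one. Bounds of this kind pass to products with little further loss.

\begin{theorem} \label{products}
Let $\C_1,\ldots,\C_m$ be ranked categories with finite morphism sets and finitely many isomorphism classes in each rank. Let $r,\beta_1,\ldots,\beta_m\in\N$. Suppose that every $\C_i$-module over $\Z$ presented in degree $\le r$ has regularity $\le\beta_i$. Then every module over $\C_1\times\cdots\times\C_m$ presented in degree $\le r$, with any coefficient ring, has regularity at most
\[ \beta_1+\cdots+\beta_m+2m. \]
\end{theorem}

An $\FI$-module presented in degree $\le r$ has regularity $\le\max\{r,2r-1\}$ by \cite[Theorem A]{ce}, so $\FI$ may be used as a factor. The next statement therefore includes the existence of the bounds in \cite{gt} and \cite{gt2}.

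\begin{corollary} \label{coherence}
Let $\C$ be a finite product of copies of $\FI$ and of categories as in Theorem \ref{main}. The regularity of a $\C$-module presented in degree $\le r$ is bounded by an explicit function of $\C$ and $r$. The $\C$-modules presented in finite degree are closed under kernels and cokernels, and so form an abelian category.
\end{corollary}

\begin{remark}
The last property is called degree-wise coherence. It is a hypothesis on the quotient groups in \cite[Theorem A]{mpp}, which gives finite presentation degree for the homology of congruence subgroups. Corollary \ref{coherence} verifies this hypothesis for the quotients $\GL_n(R)$ and $\Sp_{2n}(R)$ with $R$ finite, and with integer coefficients.

For a specific example, take the integral homology, in a fixed degree, of the level $\ell$ mapping class groups of surfaces with one boundary component. This is a finitely presented $\SI(\Z/\ell)$-module by Theorem K and the noetherianity theorem of \cite{ps}. By Theorem \ref{main}, its $i$-th syzygies are generated in degree at most $i$ plus a constant.
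\end{remark}

The finiteness of $R$ cannot be dropped.

\begin{proposition} \label{counterexample}
Let $\C$ be $\VI(\CC)$, $\VIC(\CC)$ or $\SI(\CC)$, and let $k=\CC$. There is a $\C$-module $V$ presented in degree $\le 3$ with $t_2(V)=\infty$.
\end{proposition}

These results are proved in Section \ref{sec:proof}.

\section{Posets of summands} \label{sec:posets}

\subsection{}
Let $\PP$ be a poset with a least element $0$. A \emph{coefficient system} on $\PP$ is a contravariant functor $F$ from $\PP$ to abelian groups. Let $B(\PP;F)$ be the complex with terms
\[ B_p(\PP;F)=\bigoplus_{0=x_0<x_1<\cdots<x_p}F(x_p), \]
whose differential is the alternating sum of the maps omitting $x_i$ for $1\le i\le p$. We write $\HH_p(\PP;F)$ for its homology. The construction is exact in $F$, and we extend it to bounded complexes of coefficient systems by taking total complexes.

This is the normalized chain complex of $\PP$ relative to $\PP\setminus\{0\}$, so it has the following standard properties.
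\begin{enumerate}
\item[(B1)] If $\PP$ has a greatest element different from $0$ and $F$ is constant, then $B(\PP;F)$ is acyclic.
\item[(B2)] An order-preserving map $\phi:\PP'\to\PP$ with $\phi^{-1}(0)=\{0\}$ induces a map $B(\PP';\phi^*F)\to B(\PP;F)$, compatibly with composition.
\item[(B3)] There is a natural chain homotopy equivalence (Eilenberg--Zilber)
\[ B(\PP\times\PP';F\boxtimes F')\simeq B(\PP;F)\otimes B(\PP';F'). \]
\end{enumerate}

For an object $X$ of a ranked category $\C$, let $\Sub(X)$ be its poset of subobjects, ordered by \emph{reverse} inclusion. A $\C$-module gives a coefficient system on $\Sub(X)$.

\begin{lemma} \label{lem:bar}
For every $\C$-module $V$, we have $\HH_p(V)_X\cong\HH_p(\Sub(X);V)$.
\end{lemma}

\begin{proof}
The two sides agree for $p=0$, and $B(\Sub(X);V)$ is exact in $V$ and commutes with direct sums. So it suffices to show that its higher homology vanishes for $V=M(W)$. In that case the complex is a direct sum over the morphisms $f:W\to X$. The summand for $f$ is the complex, with constant coefficients $k$, of the poset of subobjects through which $f$ factors. It is concentrated in degree $0$ if $f$ is invertible, and is acyclic by (B1) otherwise.
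\end{proof}

In particular, the numbers $t_i(V)$ do not change when we forget the action of $k$. From now on we take $k=\Z$, except in Subsection \ref{subsec:counter}.

\subsection{}
Until the end of Section \ref{sec:operators}, let $\C=\C(E)$ be a classical category. Let $\ell$ be the characteristic of $S$, and $e$ the length of the $S$-module $E$. In the present section we use the finiteness of $S$ only through the finiteness of lengths, so the results also hold in cases (a) and (b) when $R$ is an infinite field.

A \emph{summand} of an object $X$ is a submodule $U$ isometric to some $E^u$, and we then write $\rk U=u$. We have $X=U\oplus U^\perp$. For any submodule $L\subseteq X$, let $\PP(L)$ be the poset of summands contained in $L$, ordered by inclusion, and let $g(L)$ be the largest rank of such a summand.

\begin{lemma} \label{lem:witt}
Let $L\subseteq X$ be a submodule and $U\in\PP(L)$.
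\begin{enumerate}[(i)]
\item We have $g(L\cap U^\perp)=g(L)-\rk U$.
\item If $L'$ is a maximal submodule of $L$, then $g(U\cap L')\ge\rk U-1$. In particular, $g(L')\ge g(L)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the Jacobson radical of $S$, and put
\[ \overline L=L/\{x\in L\mid\langle L,x\rangle\subseteq J\}. \]
This is an $S/J$-module with a nondegenerate form. We claim that $g(L)$ is the largest $u$ for which $\overline E{}^u$ embeds isometrically in $\overline L$. It suffices to lift such an embedding. In case (a), lift a basis and its dual basis to $L$. The matrix of pairings is congruent to the identity, hence invertible, and we correct the dual basis by its inverse. In case (b), lift the first symplectic pair, rescale one vector by a unit, project lifts of the remaining basis vectors to the orthogonal complement of the pair, and repeat. In case (c) we have $J=0$.

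Thus $g(L)$ is computed by linear algebra. In case (a), the semisimple quotient of $R$ is a product of matrix rings, of sizes $n_i$ say. Under Morita equivalence $\overline L$ is a list of pairs of dual vector spaces, of dimensions $m_i$, and $g(L)=\min_i\lfloor m_i/n_i\rfloor$. In case (b), $\overline L$ is a list of symplectic spaces of dimensions $2m_i$, and $g(L)=\min_i m_i$. In case (c), $g(L)$ is the Witt index of $\overline L$. Since $\overline L$ is the orthogonal sum of $\overline U$ and $\overline{L\cap U^\perp}$, part (i) follows.

For (ii), assume that $U\not\subseteq L'$. Then $U\cap L'$ is a maximal submodule of $U$, so its image in $\overline U$ is obtained by replacing one of the vector spaces above by a hyperplane. In cases (a) and (b) this lowers one $m_i$ by $1$. In case (c) the hyperplane is $x^\perp$ for some vector $x$, and $x$ lies in a hyperbolic plane by Witt's theorem. In each case $g(U\cap L')\ge \rk U-1$.
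\end{proof}

By (i) and a comparison of lengths, the orthogonal complement of a summand is a summand. Hence every morphism $X\to X'$ is isomorphic to an inclusion $X\to X\oplus E^u$, and any two morphisms $X\to X'$ differ by an automorphism of $X'$.

\subsection{}
For a summand $U$, let $\Z_U$ be the coefficient system with value $\Z$ at $U$ and $0$ elsewhere.

\begin{lemma} \label{lem:connectivity}
Let $L$ be a submodule of an object of $\C$.
\begin{enumerate}[(i)]
\item If $F$ is constant, then $\HH_p(\PP(L);F)=0$ for $p<g(L)$.
\item If $F$ vanishes on all summands of rank $<b$, then $\HH_p(\PP(L);F)=0$ for $p<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L'$ be a maximal submodule of $L$. The quotient $B(\PP(L);F)/B(\PP(L');F)$ is a sum over the chains having a member not contained in $L'$. Filter it by the rank of the first such member $U$. The members below $U$ lie in $\PP(U\cap L')$, and those above $U$ have the form $U\oplus U'$ with $U'\in\PP(L\cap U^\perp)$. So the associated graded complex is the direct sum, over all $U\in\PP(L)\setminus\PP(L')$, of the complexes
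\begin{equation} \label{eq:graded}
B(\PP(U\cap L');\Z)\otimes B(\PP(L\cap U^\perp);F(U\oplus-)),
\end{equation}
each shifted up by one degree.

(i) We use induction on the length of $L$. Assume that $g(L)>0$, and choose $U_0\in\PP(L)$ of rank $g(L)$. If $L=U_0$, apply (B1). Otherwise choose $L'\supseteq U_0$, so that $\HH_p(\PP(L');F)=0$ for $p<g(L)$. By induction and Lemma \ref{lem:witt}, the two factors in \eqref{eq:graded} have no homology in degrees below $\rk U-1$ and $g(L)-\rk U$, respectively. The first factor is a complex of free abelian groups. By the K\"unneth theorem, the shifted tensor product has no homology in degrees below $g(L)$.

(ii) Filtering $F$ by rank and using universal coefficients, we reduce to $F=\Z_X$ for a summand $X$ of rank $b$. Only chains in $\PP(X)$ contribute, so we may take $L=X$. We use induction on $b$, the case $b=0$ being trivial. For any maximal submodule $L'$ we have $B(\PP(L');F)=0$. The two factors in \eqref{eq:graded} have no homology in degrees below $\rk U-1$ and $b-\rk U$, by (i) and by induction. We conclude as before.
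\end{proof}

The next lemma reduces a vanishing statement for $F$ to one for its differences.

\begin{lemma} \label{lem:comparison}
Let $F$ be a coefficient system on $\PP(L)$, and let $b\le g(L)$. For $U\in\PP(L)$, define a complex of coefficient systems on $\PP(L\cap U^\perp)$ by
\[ C_U(U')=\cone\bigl(F(U\oplus U')\to F(U')\bigr). \]
Suppose that $\HH_p(\PP(L\cap U^\perp);C_U)=0$ for all $U$ and all $p\le b-\rk U$. Then $\HH_p(\PP(L);F)=0$ for $p<b$.
\end{lemma}

\begin{proof}
Let $\QQ\subseteq\PP(L)\times\PP(L)$ be the poset of orthogonal pairs $(U,U')$.

\medskip

{\bf Claim \ref{lem:comparison}.1.} Let $G$ be a bounded complex of coefficient systems on $\QQ$, and let $a\in\Z$. If $\HH_p(\PP(L\cap U^\perp);G(U,-))=0$ for all $U$ and all $p<a-\rk U$, then $\HH_p(\QQ;G)=0$ for $p<a$.

\medskip

To see this, filter $G$ by the rank of the first coordinate. The graded pieces are sums of complexes $G_U$, where $G_U$ agrees with $G$ on the pairs with first coordinate $U$ and is zero elsewhere. Every chain contributing to $B(\QQ;G_U)$ lies in the subposet $\PP(U)\times\PP(L\cap U^\perp)$ of $\QQ$. By (B3),
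\[ B(\QQ;G_U)\simeq B(\PP(U);\Z_U)\otimes B(\PP(L\cap U^\perp);G(U,-)). \]
The claim follows from Lemma \ref{lem:connectivity}(ii) and the K\"unneth theorem.

Now put $F_1(U,U')=F(U\oplus U')$ and $F_2(U,U')=F(U')$. By the claim, the cone of $F_1\to F_2$ has no homology on $\QQ$ in degrees $\le b$. The system $F_2$ is constant in its first variable. By Lemmas \ref{lem:witt}(i) and \ref{lem:connectivity}(i), and the claim with the coordinates exchanged, $\HH_p(\QQ;F_2)=0$ for $p<g(L)$. Hence $\HH_p(\QQ;F_1)=0$ for $p<b$.

Finally, $F_1$ is the pullback of $F$ along the map $(U,U')\mapsto U\oplus U'$, which has the section $U'\mapsto(0,U')$. By (B2), $\HH_p(\PP(L);F)$ is a direct summand of $\HH_p(\QQ;F_1)$.
\end{proof}

\section{Polynomial modules} \label{sec:poly}

\subsection{}
For an object $X$ of $\C$, put $X^\vee=\Hom_S(X,E)$. This is a set with $q^{\rk X}$ elements. For a morphism $f:X\to X'$, the map $X'^\vee\to X^\vee$, $\lambda\mapsto\lambda f$, is surjective. An equivalence relation $\pi$ on $X^\vee$ gives an equivalence relation $f_*\pi$ on $X'^\vee$, in which $\lambda$ is equivalent to $\mu$ if $\lambda f\sim_\pi\mu f$. The relation $f_*\pi$ has as many classes as $\pi$, and together with $f$ it determines $\pi$.

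Fix $s\ge 1$. Let $\C_s$ be the category of pairs $(X,\pi)$, where $\pi$ is an equivalence relation on $X^\vee$ with exactly $s$ classes. A morphism $(X,\pi)\to(X',\pi')$ is a morphism $f:X\to X'$ with $f_*\pi=\pi'$. We rank $\C_s$ by the rank of $X$.

We say that a summand $W\subseteq X$ \emph{carries} $\pi$ if $\lambda|_W=\mu|_W$ implies $\lambda\sim_\pi\mu$. This means that $\pi$ comes from an equivalence relation on $W^\vee$. So the subobjects of $(X,\pi)$ are the summands which carry $\pi$.

\begin{lemma} \label{lem:Lpi}
There is a submodule $L_\pi\subseteq X$ such that, for every summand $U$, the summand $U^\perp$ carries $\pi$ if and only if $U\subseteq L_\pi$. Thus $U\mapsto U^\perp$ identifies $\PP(L_\pi)$ with $\Sub(X,\pi)$.
\end{lemma}

\begin{proof}
Taking adjoints identifies the abelian groups $X^\vee$ and $\Hom_S(E,X)$. The maps vanishing on $U^\perp$ correspond to $\Hom_S(E,U)$. So $U^\perp$ carries $\pi$ if and only if $\Hom_S(E,U)$ is contained in the subgroup
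\[ A=\{\kappa\in X^\vee\mid\lambda+\kappa\sim_\pi\lambda\text{ for all }\lambda\in X^\vee\}. \]
Since $E$ is free, the functor $\Hom_S(E,-)$ preserves sums of submodules. Hence there is a largest submodule $L_\pi$ with $\Hom_S(E,L_\pi)\subseteq A$.
\end{proof}

Write $\pi^u$ for the image of $\pi$ under the inclusion $X\to X\oplus E^u$. Extending maps $X\to E$ by zero, we see that
\begin{equation} \label{eq:descend}
\PP(L_{\pi^u}\cap X)\subseteq\PP(L_\pi).
\end{equation}
Since $X$ carries $\pi^u$, we have $E^u\subseteq L_{\pi^u}$. So Lemma \ref{lem:witt}(i) and \eqref{eq:descend} give
\begin{equation} \label{eq:corank}
g(L_\pi)\ge g(L_{\pi^u})-u.
\end{equation}

\subsection{}
For a $\C_s$-module $N$, define $\Sigma N$ by $(\Sigma N)_{(X,\pi)}=N_{(X\oplus E,\pi^1)}$. The functor $\Sigma$ is exact. The inclusions $X\to X\oplus E$ induce a map $N\to \Sigma N$, and we define $KN$ and $DN$ by the exact sequence
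\begin{equation} \label{eq:KD}
0\to KN\to N\to\Sigma N\to DN\to 0.
\end{equation}
Every non-invertible morphism out of $(X,\pi)$ factors through its inclusion in $(X\oplus E,\pi^1)$, and so acts by zero on $KN$. Hence $\deg KN=t_0(KN)$.

The value of $D^cN$ at $(X,\pi)$ is the quotient of $N_{(X\oplus E^c,\pi^c)}$ by the images of the $c$ coordinate inclusions $X\oplus E^{c-1}\to X\oplus E^c$. We call $N$ \emph{polynomial} if $D^cN=0$ for some $c$.

\begin{lemma} \label{lem:shift}
If $N$ is presented in degree $\le r$, then $\Sigma N$ and $DN$ are presented in degree $\le r+e$.
\end{lemma}

\begin{proof}
By \eqref{eq:coker}, it suffices to show that $\reg(\Sigma M(W,\omega))\le\rk W+e-1$ for every object $(W,\omega)$. Let $(X,\pi)$ have rank $n$. The complex which computes the homology of $\Sigma M(W,\omega)$ at $(X,\pi)$ is a direct sum over the morphisms $f:(W,\omega)\to(X\oplus E,\pi^1)$. The summand for $f$ is the complex, with constant coefficients, of the poset of those $U\in\PP(L_\pi)$ which are orthogonal to $f(W)$.

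Since $f(W)^\perp\subseteq L_{\pi^1}$, this poset is $\PP(X\cap f(W)^\perp)$ by \eqref{eq:descend}. The submodule $X\cap f(W)^\perp$ has colength $\le e$ in $f(W)^\perp$. So Lemma \ref{lem:witt}(ii) gives
\[ g(X\cap f(W)^\perp)\ge n+1-\rk W-e, \]
and we apply Lemma \ref{lem:connectivity}(i).
\end{proof}

\begin{proposition} \label{prop:poly}
Let $r,c\in\N$, and let $N$ be a $\C_s$-module presented in degree $\le r$ with $D^cN=0$. Then
\[ \reg(\Sigma^uN)\le r+(e+2)c\quad\text{ for all }u\in\N. \]
\end{proposition}

\begin{proof}
We use induction on $c$. If $c=0$ then $N=0$, so let $c\ge 1$ and put $\beta=r+(e+2)c$. By Lemma \ref{lem:shift} and the induction hypothesis applied to $DN$,
\begin{equation} \label{eq:regD}
\reg(\Sigma^wDN)\le\beta-2\quad\text{ for all }w\in\N.
\end{equation}
Applying \eqref{eq:ker} to \eqref{eq:KD}, we obtain
\[ \deg KN=t_0(KN)\le\max\{r,\ r+e,\ t_2(DN)\}\le\beta. \]
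By Lemmas \ref{lem:connectivity}(ii) and \ref{lem:Lpi}, the regularity of a $\C_s$-module is at most its degree. Hence
\begin{equation} \label{eq:regK}
\reg(\Sigma^wKN)\le\beta\quad\text{ for all }w\in\N.
\end{equation}

Fix $u$ and an object $(X,\pi)$ of rank $n$. Let $F$ be the coefficient system on $\PP(L_\pi)$ given by $\Sigma^uN$, and put $b=n-\beta$. We have to show that $\HH_p(\PP(L_\pi);F)=0$ for $p<b$, and we may assume that $F\ne 0$. Then $(X\oplus E^u,\pi^u)$ receives a morphism from an object of rank $\le r$, so $g(L_{\pi^u})\ge n+u-r$. By \eqref{eq:corank}, we have $g(L_\pi)\ge n-r\ge b$.

We check the remaining hypothesis of Lemma \ref{lem:comparison}. Let $U\in\PP(L_\pi)$, and choose an isometry $U\cong E^v$. The poset $\PP(L_\pi\cap U^\perp)$ is identified with the poset of subobjects of $U^\perp$, viewed as an object of $\C_s$ of rank $n-v$. The complex $C_U$ is then given by the cone of $\Sigma^uN\to\Sigma^{u+v}N$.

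Up to quasi-isomorphism, this cone is an iterated extension of the cones of the maps $\Sigma^wN\to\Sigma^{w+1}N$ for $u\le w<u+v$. After permuting coordinates, such a map is $\Sigma^w$ applied to $N\to\Sigma N$. So its cone has homology $\Sigma^wDN$ in degree $0$ and $\Sigma^wKN$ in degree $1$. By \eqref{eq:regD} and \eqref{eq:regK}, both $\HH_p(\Sigma^wDN)$ and $\HH_{p-1}(\Sigma^wKN)$ vanish in rank $n-v$ when $p\le b-v$. Therefore $\HH_p(\PP(L_\pi\cap U^\perp);C_U)=0$ for $p\le b-v$, and Lemma \ref{lem:comparison} applies.
\end{proof}

\section{Difference operators} \label{sec:operators}

\subsection{}
Let $T(X)$ be the free associative ring on symbols $[\lambda]$ of degree $1$, one for each $\lambda\in X^\vee$, including $\lambda=0$. A monomial $w=[\lambda_1]\cdots[\lambda_m]$ defines a map
\[ \tau_w:X\to X\oplus E^{\ell m},\qquad x\mapsto(x,\underbrace{\lambda_1x,\ldots,\lambda_1x}_{\ell},\ldots,\underbrace{\lambda_mx,\ldots,\lambda_mx}_{\ell}). \]
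Since $\ell S=0$, the map $\tau_w$ preserves the form, and so is a morphism of $\C$.

Let $V$ be a $\C$-module and $v\in V_X$. Put $w\cdot v=(\tau_w)_*v$, and define $a\cdot v$ by linearity for every homogeneous $a\in T(X)$. These operations commute with homomorphisms of $\C$-modules. For a morphism $f:W\to X$, let $f^\vee:T(X)\to T(W)$ be the ring homomorphism $[\lambda]\mapsto[\lambda f]$. Then
\begin{equation} \label{eq:natural}
a\cdot f_*v=(f\oplus\id)_*\bigl(f^\vee(a)\cdot v\bigr)\quad\text{ for all }v\in V_W.
\end{equation}

Call a homogeneous ideal of $T(X)$ \emph{symmetric} if it is stable, in each degree, under permutations of the factors. For $v\in V_X$, the homogeneous elements $a$ with $a\cdot v=0$ span a symmetric ideal. Indeed, permuting the factors amounts to applying an automorphism of $X\oplus E^{\ell m}$, and $\tau_{w[\lambda]}=\tau_{[\lambda p]}\tau_w$, where $p:X\oplus E^{\ell m}\to X$ is the projection.

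For an equivalence relation $\pi$ on $X^\vee$, put
\[ \theta_\pi=\prod_{\lambda\not\sim_\pi\mu}([\lambda]-[\mu]), \]
with one factor for each unordered pair of inequivalent elements. The order and the signs of the factors do not affect membership in a symmetric ideal.

\begin{definition}
Let $s,j\ge 1$. A $\C$-module $V$ is \emph{$(s,j)$-small} if $\theta_\pi^j\cdot V_X=0$ for every object $(X,\pi)$ of $\C_s$.
\end{definition}

An $(s,j)$-small module is also $(s,j+1)$-small. If $\pi$ has one class then $\theta_\pi=1$, so a $(1,j)$-small module is zero.

\begin{lemma} \label{lem:small}
Let $V$ be a $\C$-module.
\begin{enumerate}[(i)]
\item If a summand $W\subseteq X$ does not carry $\pi$, then $\theta_\pi$ kills the image of $V_W$ in $V_X$.
\item Suppose that $V$ has a set of generators $v\in V_W$, each killed by $\theta_\omega^j$ for every relation $\omega$ on $W^\vee$ with $s$ classes. Then $V$ is $(s,j)$-small.
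\item If $V$ is generated in degree $\le d$, then it is $(q^d+1,1)$-small.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f:W\to X$ be a morphism. If $f(W)$ does not carry $\pi$, then one factor of $f^\vee(\theta_\pi)$ is zero. If it does, then $\pi=f_*\omega$ for some $\omega$, and every factor of $\theta_\omega$ occurs up to sign among the factors of $f^\vee(\theta_\pi)$. So (i) and (ii) follow from \eqref{eq:natural}. Part (iii) follows from (ii), since $|W^\vee|\le q^d$ when $\rk W\le d$.
\end{proof}

\begin{lemma} \label{lem:cut}
Let $|X^\vee|\le Q$, and let $\mathfrak a\subseteq T(X)$ be a symmetric ideal containing $\theta_{\pi'}^j$ for every $\pi'$ with $s+1$ classes. If $\pi$ has $s$ classes and $\lambda\sim_\pi\mu$, then
\[ ([\lambda]-[\mu])^{3^Qj}\,\theta_\pi^j\in\mathfrak a. \]
\end{lemma}

\begin{proof}
Assume that $\lambda\ne\mu$, and let $Y$ be their class. For disjoint nonempty subsets $A,A'\subseteq Y$, put
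\[ \delta(A,A')=\prod_{\alpha\in A,\ \alpha'\in A'}([\alpha]-[\alpha']). \]
We show that $\delta(A,A')^{3^hj}\theta_\pi^j\in\mathfrak a$ by induction on $h=|Y\setminus(A\cup A')|$. The lemma follows on taking $A=\{\lambda\}$ and $A'=\{\mu\}$.

If $h=0$, this element is $\theta_{\pi'}^j$ up to order and sign, where $\pi'$ is obtained from $\pi$ by splitting $Y$ into $A$ and $A'$.

If $h>0$, choose $\nu\in Y\setminus(A\cup A')$ and put $m=3^{h-1}j$. For each pair $(\alpha,\alpha')$, keep $m$ of the $3m$ factors $[\alpha]-[\alpha']$, and write each of the other $2m$ as $([\alpha]-[\nu])+([\nu]-[\alpha'])$. Expand, and consider one term. For each pair, either $[\alpha]-[\nu]$ or $[\nu]-[\alpha']$ occurs at least $m$ times in this term. Hence either $[\alpha]-[\nu]$ occurs at least $m$ times for every $\alpha\in A$, or $[\nu]-[\alpha']$ does so for every $\alpha'\in A'$. Up to order, the term is therefore a multiple of $\delta(A,A'\cup\{\nu\})^m\theta_\pi^j$ or of $\delta(A\cup\{\nu\},A')^m\theta_\pi^j$. Both lie in $\mathfrak a$ by induction.
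\end{proof}

\subsection{}
Fix $s\ge 1$. To a $\C$-module $V$ we attach a $\C_s$-module $N$ and a $\C$-module $\widehat V$ by
\[ N_{(X,\pi)}=V_X\Big/\sum_{W\text{ does not carry }\pi}\operatorname{im}(V_W\to V_X),\qquad \widehat V_X=\bigoplus_\pi N_{(X,\pi)}. \]
Here $W$ runs over the summands of $X$, and $\pi$ over the relations with $s$ classes. These are functors because $W$ carries $\pi$ if and only if $f(W)$ carries $f_*\pi$. A morphism $f$ sends the $\pi$-component of $\widehat V$ to the $f_*\pi$-component.

For $v\in V_X$, let $v_\pi$ be its class in $N_{(X,\pi)}$, and put $\eta(v)=\sum_\pi v_\pi$. For $f:X\to X'$, the class $(f_*v)_{\pi'}$ is $f_*(v_\pi)$ if $\pi'=f_*\pi$, and is zero if $\pi'$ is not of this form. So $\eta$ is a homomorphism. Define $V'$ and $V''$ by the exact sequence
\begin{equation} \label{eq:eta}
0\to V'\to V\xrightarrow{\ \eta\ }\widehat V\to V''\to 0.
\end{equation}

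\begin{lemma} \label{lem:hat}
We have $t_i(\widehat V)=t_i(N)$ for all $i$. If $V$ is presented in degree $\le r$, then so are $N$, $\widehat V$ and $V''$.
\end{lemma}

\begin{proof}
The complex $B(\Sub(X);\widehat V)$ is the direct sum of the complexes $B(\Sub(X,\pi);N)$, which gives the first assertion.

The functor $V\mapsto N$ is right exact and commutes with direct sums. For $V=M(W)$, the group $N_{(X,\pi)}$ has as a basis the morphisms $f:W\to X$ whose image carries $\pi$. So in this case $N$ is the free module $\bigoplus_\omega M(W,\omega)$. This proves the second assertion for $N$ and $\widehat V$, and \eqref{eq:coker} gives it for $V''$.
\end{proof}

The following proposition is the inductive step for Theorem \ref{main}.

\begin{proposition} \label{prop:step}
Let $r\ge 1$, and let $V$ be presented in degree $\le r$ and $(s+1,r)$-small. Then, in \eqref{eq:eta}:
\begin{enumerate}[(i)]
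\item $V'$ is $(s,1)$-small;
\item $V''$ is $(s,\psi(r))$-small;
\item $\reg(\widehat V)\le\psi(r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Q=q^r$ and $j=4^Qr$. We begin with a nilpotence statement in $\widehat V$.

\medskip

{\bf Claim \ref{prop:step}.1.} Let $(X,\pi)$ be an object of $\C_s$ of rank $\le r$, let $v\in V_X$, and let $\lambda\sim_\pi\mu$. Then $([\lambda]-[\mu])^j\cdot v_\pi=0$ in $\widehat V$.

\begin{proof}[Proof of Claim \ref{prop:step}.1]
Put $\delta=[\lambda]-[\mu]$ and $h=3^Qr$. Write
\[ \theta_\pi^r=\prod_{i=1}^m([\lambda_i]-[\mu_i]),\qquad\text{where }\lambda_i\not\sim_\pi\mu_i\text{ and }m\le Q^2r. \]
By Lemma \ref{lem:cut}, we have $\delta^h\theta_\pi^r\cdot v=0$. Applying $\eta$ gives
\begin{equation} \label{eq:relation}
\sum_\omega\delta^h\theta_\pi^r\cdot v_\omega=0\quad\text{ in }\widehat V_{X'},\qquad X'=X\oplus E^{\ell h}\oplus E^{\ell m}.
\end{equation}
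Expand the left side into terms $\pm w\cdot v_\omega$, where
\[ w=[\kappa_1]\cdots[\kappa_h][\nu_1]\cdots[\nu_m],\qquad\kappa_i\in\{\lambda,\mu\},\quad\nu_i\in\{\lambda_i,\mu_i\}. \]
Such a term lies in the component of $\widehat V_{X'}$ indexed by $(\tau_w)_*\omega$.

Let $p:X'\to X$ be the projection, and let $p_i:X'\to E$ be the first coordinate in the $i$-th block of $\ell$ coordinates of $E^{\ell m}$. Then $p\tau_w=\id$ and $p_i\tau_w=\nu_i$. Project \eqref{eq:relation} onto the components indexed by the relations $\sigma$ which satisfy both of the following conditions:
\begin{itemize}
\item for all $\alpha,\alpha'\in X^\vee$, we have $\alpha p\sim_\sigma\alpha'p$ if and only if $\alpha\sim_\pi\alpha'$;
\item $p_i\sim_\sigma\lambda_ip$ for all $i$.
\end{itemize}
For $\sigma=(\tau_w)_*\omega$, the first condition says that $\omega=\pi$. Given this, the second says that $\nu_i=\lambda_i$ for all $i$. Therefore
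\[ \delta^h[\lambda_1]\cdots[\lambda_m]\cdot v_\pi=0. \]
So $\delta^h\cdot v_\pi$ is killed by one morphism $X\oplus E^{\ell h}\to X'$. Any two such morphisms differ by an automorphism, so it is killed by all of them. Hence $\delta^{h+m}\cdot v_\pi=0$. Finally, $h+m\le(3^Q+Q^2)r\le j$.
\end{proof}

(i) An element of $V'_X$ has zero class in $N_{(X,\pi)}$, so it is killed by $\theta_\pi$ by Lemma \ref{lem:small}(i).

(ii) The module $\widehat V$ is generated by the elements $v_\pi$ with $v\in V_X$ and $\rk X\le r$. Let $\pi$ and $\omega$ be distinct relations on $X^\vee$ with $s$ classes. Then $\pi$ does not refine $\omega$, so there is a pair with $\lambda\sim_\pi\mu$ and $\lambda\not\sim_\omega\mu$. By the claim, $\theta_\omega^j\cdot v_\pi=0$. As this holds for every two distinct relations, we also have
\[ \theta_\pi^j\cdot v_\pi=\theta_\pi^j\cdot\eta(v)=\eta(\theta_\pi^j\cdot v), \]
which is zero in $V''$. By Lemma \ref{lem:small}(ii), $V''$ is $(s,j)$-small, and $j\le\psi(r)$.

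(iii) We show that $D^cN=0$ for $c=\ell Qj$. The group $N_{(X\oplus E^c,\pi^c)}$ is spanned by the elements $f_*(v_\omega)$, where $f:(W,\omega)\to(X\oplus E^c,\pi^c)$ is a morphism, $\rk W\le r$, and $v\in V_W$. Let $y_1,\ldots,y_c\in W^\vee$ be the last $c$ coordinates of $f$. If some $y_i$ is zero, then $f$ factors in $\C_s$ through a coordinate inclusion, and $f_*(v_\omega)$ vanishes in $D^cN$.

Suppose that no $y_i$ is zero. The last $c$ coordinate maps $X\oplus E^c\to E$ vanish on $X$, so they are equivalent to $0$ under $\pi^c=f_*\omega$. Hence $y_i\sim_\omega 0$ for all $i$. Since $|W^\vee|\le Q$, some $y\in W^\vee$ occurs at least $\ell j$ times among the $y_i$. After permuting coordinates, we may assume that the last $\ell j$ of them equal $y$.

Deleting these coordinates gives a map $f':W\to X\oplus E^{c-\ell j}$, which still preserves the form because $\ell S=0$. In $\widehat V$ we have
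\[ f_*(v_\omega)=(f'\oplus\id)_*([y]^j\cdot v_\omega). \]
By the claim, $([y]-[0])^j\cdot v_\omega=0$. So $f_*(v_\omega)$ is a linear combination of elements $f''_*(v_\omega)$, where each $f''$ has a zero among its last $c$ coordinates. After projection onto the $\pi^c$-component, only those $f''$ with $f''_*\omega=\pi^c$ remain. Their contributions vanish in $D^cN$, as we saw above. Hence $D^cN=0$.

The numbers $2$, $r$, $e$ and $\ell$ are all at most $Q$. So Lemma \ref{lem:hat} and Proposition \ref{prop:poly} give
\[ \reg(\widehat V)=\reg(N)\le r+(e+2)\ell Qj\le 3Q^4\,4^Q\le 64^Q=\psi(r). \qedhere \]
\end{proof}

\section{Proof of main result} \label{sec:proof}

\subsection{}
We first treat the classical categories.

\begin{proof}[Proof of Theorem \ref{main} for a classical category]
For $s\ge 1$, consider the following statement $\mathfrak T(s)$:
\begin{equation*}
\parbox{.85\textwidth}{\it For every $r\ge 1$, a $\C$-module which is presented in degree $\le r$ and is $(s,r)$-small has regularity $\le\rho_s(r)$.}
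\end{equation*}
By Lemma \ref{lem:small}(iii), the theorem follows from $\mathfrak T(q^d+1)$. We prove $\mathfrak T(s)$ by induction on $s$. It holds for $s=1$ because a $(1,r)$-small module is zero.

Assume $\mathfrak T(s)$, and let $V$ be presented in degree $\le r$ and $(s+1,r)$-small. Form the exact sequence \eqref{eq:eta}, and put $\beta=\rho_s(\psi(r))$. Then $\beta\ge\psi(r)\ge r$.

\medskip

{\bf Step 1. Bound $\reg(\widehat V)$ and $\reg(V'')$.}

By Proposition \ref{prop:step}(iii), we have $\reg(\widehat V)\le\beta$. By Lemma \ref{lem:hat} and Proposition \ref{prop:step}(ii), the module $V''$ is presented in degree $\le\psi(r)$ and is $(s,\psi(r))$-small. So $\mathfrak T(s)$ gives $\reg(V'')\le\beta$.

\medskip

{\bf Step 2. Bound $t_0(V')$ and $t_1(V')$.}

By \eqref{eq:ker} and Step 1, we have $t_0(V')\le\beta+2$ and $t_1(V')\le\beta+3$. Thus $V'$ is presented in degree $\le\beta+3$.

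\medskip

{\bf Step 3. Bound $\reg(V')$.}

By Proposition \ref{prop:step}(i), the module $V'$ is $(s,\beta+3)$-small. A second application of $\mathfrak T(s)$ gives $\reg(V')\le\rho_s(\beta+3)$.

\medskip

{\bf Step 4. Bound $\reg(V)$.}

By \eqref{eq:middle} and Steps 1 and 3,
\[ \reg(V)\le\max\{\rho_s(\beta+3),\ \beta,\ \beta+1\}=\rho_{s+1}(r). \]
This proves $\mathfrak T(s+1)$.
\end{proof}

\subsection{}
Let $\Phi:\VIC(R)\to\VI(R)$ be the functor which forgets the complement. It is full, essentially surjective and rank-preserving, so $t_0(\Phi^*V)=t_0(V)$ for every $\VI(R)$-module $V$.

\begin{lemma} \label{lem:VI}
The $\VIC(R)$-module $\Phi^*M(R^a)$ has regularity $\le a$.
\end{lemma}

\begin{proof}
At $X=E^n$, the complex of Lemma \ref{lem:bar} is a direct sum over the split injections $f:R^a\to R^n\subseteq X$. The summand for $f$ is $B(\PP(f(R^a)^\perp);\Z)$. Since $f$ lifts to a morphism $E^a\to X$, we have $g(f(R^a)^\perp)\ge n-a$. Now apply Lemma \ref{lem:connectivity}(i).
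\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\VI(R)$]
By Lemma \ref{lem:VI} and \eqref{eq:coker}, the module $\Phi^*V$ is generated in degree $\le d$ and presented in degree $\le\max\{d+1,r\}$. By the classical case, $\reg(\Phi^*V)\le\beta$, where $\beta$ is the bound in the theorem.

Put $V_0=V$. Suppose that $V_i$ is a $\VI(R)$-module with $\reg(\Phi^*V_i)\le\beta+i$. Then there is an epimorphism $P_i\to V_i$ with $P_i$ free and generated in degree $\le\beta+i$. Let $V_{i+1}$ be its kernel. By Lemma \ref{lem:VI},
\[ \reg(\Phi^*V_{i+1})\le\max\{\reg(\Phi^*P_i),\ \reg(\Phi^*V_i)+1\}\le\beta+i+1. \]
The resulting free resolution $P_\bullet$ of $V$ shows that $t_i(V)\le\beta+i$ for all $i$.
\end{proof}

\subsection{}
For products, the point is that a bound valid for all modules forces a universal complex to split.

\begin{proof}[Proof of Theorem \ref{products}]
First let $\C=\C_i$ be one factor, and put $\beta=\beta_i$. Let $\Lambda$ be the category ring, over $\Z$, of a skeleton of the full subcategory of objects of rank $\le r$. For each object $X$, the restriction $P_X$ of $\Z[\C(-,X)]$ to this skeleton is a right $\Lambda$-module. Both $\Lambda$ and $P_X$ are finitely generated abelian groups. For every left $\Lambda$-module $A$, the $\C$-module $X\mapsto P_X\otimes_\Lambda A$ is presented in degree $\le r$.

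Fix $X$. Put $B=B(\Sub(X);P)$, a complex of finitely presented right $\Lambda$-modules, and put $b=\rk X-\beta$. By hypothesis and Lemma \ref{lem:bar}, the complex $B\otimes_\Lambda A$ is exact in degrees $<b$ for every $A$. Let $Z_p=\coker(B_{p+1}\to B_p)$. The homology of $B\otimes_\Lambda A$ in degree $p$ is the kernel of $Z_p\otimes_\Lambda A\to B_{p-1}\otimes_\Lambda A$. So for $1\le p<b$ the sequence
\[ 0\to Z_p\to B_{p-1}\to Z_{p-1}\to 0 \]
is pure exact. It splits, because $Z_{p-1}$ is finitely presented. Also $Z_0=0$ if $b\ge 1$. Hence $B$ is homotopy equivalent, over $\Lambda$, to a complex which is zero in degrees $<b-2$.

Now let $X=(X_1,\ldots,X_m)$ be an object of the product. Let $\Lambda_i$ be the ring just attached to $\C_i$, and put $\Lambda=\bigotimes_i\Lambda_i$ and $P_X=\bigotimes_iP_{X_i}$. If $V$ is presented in degree $\le r$, then $V_X\cong P_X\otimes_\Lambda A$ naturally in $X$, where $A$ is the restriction of $V$ to $\Lambda$. Indeed, both sides are right exact in $V$, and they agree on free modules generated in degree $\le r$. By Lemma \ref{lem:bar} and (B3), the groups $\HH_p(V)_X$ are the homology groups of
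\[ \Bigl(\bigotimes_{i=1}^mB(\Sub(X_i);P)\Bigr)\otimes_\Lambda A. \]
This is homotopy equivalent to a complex which is zero in degrees below $\rk X-\sum_i(\beta_i+2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coherence}]
The bound follows from Theorems \ref{main} and \ref{products} and \cite[Theorem A]{ce}. Consider a map between modules presented in finite degree. Its cokernel is presented in finite degree by \eqref{eq:coker}. So the source, the target and the cokernel all have finite regularity. By \eqref{eq:ker}, the kernel is presented in finite degree.
\end{proof}

\subsection{} \label{subsec:counter}
It remains to construct the example over $\CC$.

\begin{proof}[Proof of Proposition \ref{counterexample}]
Let $m\ge 1$. Using a transcendence basis, choose derivations $\partial_1,\ldots,\partial_m$ of $\CC$ and elements $z_1,\ldots,z_m\in\CC$ with $\partial_iz_j=\delta_{ij}$. Let
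\[ A=\CC[\epsilon_1,\ldots,\epsilon_m]/(\epsilon_1,\ldots,\epsilon_m)^2, \]
and let $\alpha:\CC\to A$ be the ring homomorphism $z\mapsto z+\sum_i\partial_i(z)\epsilon_i$. For a finite-dimensional vector space $X$, put $X_A=X\otimes_{\CC,\alpha}A$, viewed as a vector space through the usual inclusion $\CC\subseteq A$. Define a $\VI(\CC)$-module $G$ by $G_X=\Sym^{m+1}(X_A)$.

\medskip

{\bf Step 1. The module $G$ is presented in degree $\le 2$.}

The elements $x\otimes 1$ form a $\mathbb Q$-subspace which spans $X_A$ over $\CC$, so they are Zariski dense. Hence the dual of $G_X$ is the space of functions $x\mapsto p(x\otimes 1)$ on $X$, where $p$ is a homogeneous polynomial of degree $m+1$ on $X_A$.

Suppose that a function $\phi$ on $X=\CC^n$ has this form on every subspace of dimension $\le 2$. As a function of any one coordinate $z$, it lies in the finite-dimensional space of polynomials of degree $\le m+1$ in $\alpha(z)$. So $\phi$ lies in the $n$-th tensor power of this space, and is a polynomial in $x\otimes 1$. This polynomial is homogeneous of degree $m+1$, since $\phi(2x)=2^{m+1}\phi(x)$. Dually, $G_X$ is the colimit of the $G_W$ over the subspaces $W\subseteq X$ of dimension $\le 2$. Thus $G$ is the left Kan extension of its restriction to ranks $\le 2$, and so is presented in degree $\le 2$.

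\medskip

{\bf Step 2. A kernel with generators in high degree.}

Multiplication by $\epsilon_i$ on $X_A$ extends to a derivation of $\Sym(X_A)$, and so gives an endomorphism $\xi_i$ of $G$. Let $G'$ be the kernel of $\xi=(\xi_1,\ldots,\xi_m):G\to G^{\oplus m}$, and let $G''$ be the image of $G'$ in $G/\sum_i\xi_iG$. For $X=\CC^n$, the Cauchy formula gives
\[ G_X=\bigoplus_{|\lambda|=m+1}\mathbf S_\lambda(\CC^n)\otimes\mathbf S_\lambda(A), \]
where $\mathbf S_\lambda$ is the Schur functor, and the $\xi_i$ act on the second factors.

The operators $\epsilon_i$ span the nilradical of a maximal parabolic subalgebra of $\mathfrak{gl}(A)$. Grade the irreducible representation $\mathbf S_\lambda(A)$ by the degree in the $\epsilon_i$. The invariants of the nilradical are the highest graded piece, and the coinvariants are the lowest. So the map from invariants to coinvariants is zero unless $\mathbf S_\lambda(A)$ is one-dimensional. Since $\dim A=m+1$, this happens only for $\lambda=(1^{m+1})$. Hence
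\[ \dim G''_X=\binom{n}{m+1}. \]
Thus $G'$ has a nonzero quotient which vanishes in dimensions $\le m$.

\medskip

{\bf Step 3. Conclusion.}

Pull these modules back along the forgetful functor $\C\to\VI(\CC)$. Lemma \ref{lem:VI} holds for $\VIC(\CC)$, and also for $\SI(\CC)$, where $g(f(\CC^a)^\perp)\ge n-a$ follows from Lemma \ref{lem:witt}(ii). So in all three cases $G$ and $\coker\xi$ are presented in degree $\le 3$ as $\C$-modules. By Step 2, we have $t_0(G')\ge(m+1)/2$. For $m\ge 6$, it follows from \eqref{eq:ker} that $t_2(\coker\xi)\ge(m+1)/2$. Take $V$ to be the direct sum of these cokernels over all $m$.
\end{proof}

\end{document}
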